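\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N_0}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[Partitions with equal representation functions]{A question of Nathanson on partitions with equal representation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,\dots,A_k$ be a partition of the nonnegative integers, and let $r(n,A_i)$ count the solutions of
$$n=a+a',\qquad a,a'\in A_i,\quad a\le a'.$$
We prove that for $k\ge 3$ these $k$ functions cannot coincide for all large $n$. This answers a question of Nathanson. More strongly, their differences cannot all tend to zero in mean square. The same holds with $a<a'$ in place of $a\le a'$. Hence the partitions into two sets classified by S\'andor are the only nontrivial finite partitions with eventually equal representation functions.
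\end{abstract}

\maketitle

\section{Introduction}

For a subset $A$ of $\N=\{0,1,2,\dots\}$, the two unordered representation functions are
\begin{align*}
r^{+}(n,A)&=\#\{(a,a')\in A^2\mid a+a'=n,\ a\le a'\},\\
r^{-}(n,A)&=\#\{(a,a')\in A^2\mid a+a'=n,\ a<a'\}.
\end{align*}
S\'ark\"ozy asked whether two sets with infinite symmetric difference can have the same representation function from some point on. If ordered pairs are counted, they cannot, because the number of ordered representations of $2a$ is odd exactly when $a\in A$. For $r^-$ and $r^+$ they can, as Dombi \cite{Dombi} and Chen and Wang \cite{ChenWang} showed respectively. In both constructions the two sets partition $\N$. The first one goes back to Lambek and Moser \cite{LM}.

\medskip
\textbf{The Thue--Morse example}: Let $A$ consist of the integers with an even number of binary digits equal to $1$. Then
$$r^-(n,A)=r^-(n,\N\setminus A)\quad\text{for all } n.$$

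Lev \cite{Lev} gave a common proof of the results of Dombi and of Chen and Wang, and listed related open problems. S\'andor \cite{Sandor} then determined all such partitions into two sets, and Tang \cite{Tang} gave another proof. For $r^+$ the classification is the following.

\medskip
\textbf{Theorem} (S\'andor): Let $N\ge 1$. We have $r^+(n,A)=r^+(n,\N\setminus A)$ for all $n\ge 2N-1$ if and only if $\#(A\cap[0,2N-1])=N$ and, for all $m\ge N$,
\begin{equation}\label{TM}
2m\in A\Leftrightarrow m\notin A,\qquad 2m+1\in A\Leftrightarrow m\in A .
\end{equation}

In his survey \cite[Section 6.2, Problem 8]{Nathanson}, Nathanson asked what happens with more than two sets.

\medskip
\textbf{Question}: Given $k\ge 3$, can $\N$ be split into $k$ disjoint sets $A_1,\dots,A_k$ with
$$r^+(n,A_1)=\dots=r^+(n,A_k)\quad\text{for all large } n\,?$$

Later work has allowed the sets to overlap or to omit some integers; see Chen and Lev \cite{ChenLev}, Kiss and S\'andor \cite{KissSandor}, and Chen, S\'andor and Yang \cite{CSY}. These results all concern two sets, and we know of no earlier answer for any $k\ge 3$. We show that the answer is always negative.

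\begin{theorem}\label{main}
Let $k\ge 3$, and let $r$ be $r^+$ or $r^-$. There is no partition $\N=A_1\cup\dots\cup A_k$ such that $r(n,A_1)=\dots=r(n,A_k)$ for all large $n$.
\end{theorem}

\begin{remark}
Subtracting $1$ from every element shifts each representation function by $2$. So the theorem also holds for partitions of the positive integers.
\end{remark}

We deduce Theorem \ref{main} from a quantitative statement. For $1\le\lambda\le k-1$, call $A_1,\dots,A_k\subseteq\N$ a \emph{$\lambda$-fold cover} if every $n\in\N$ lies in $A_i$ for exactly $\lambda$ indices $i$. A partition is a $1$-fold cover. Fix $r\in\{r^+,r^-\}$ and put
$$d(n)=\max_{i,j}|r(n,A_i)-r(n,A_j)|.$$

\begin{theorem}\label{mean}
Every $\lambda$-fold cover $A_1,\dots,A_k$ satisfies
\begin{equation}\label{bound}
\limsup_{N\to\infty}\frac1N\sum_{n<N}d(n)^2\ \ge\ \frac{|k-2\lambda|}{4k}\,\min\Big\{1,\frac{\lambda}{k-\lambda}\Big\}.
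\end{equation}
If the left side is zero, then $k=2\lambda$, and for $r=r^+$ each $A_i$ satisfies \eqref{TM} for all $m$ outside a set of density zero. For $r=r^-$ the same holds with $2m$ and $2m+1$ interchanged.
\end{theorem}

For partitions, the right side of \eqref{bound} is $(k-2)/(4k(k-1))$. The case $k=2\lambda$ is a real exception, as one sees by repeating a complementary pair $\lambda$ times. The next theorem shows that the least possible growth of $\sum d(n)^2$ depends on the arithmetic of $k$. Its exponent is $2$ for odd $k$, and $1$ for $k=4,8,16,\dots$.

\begin{theorem}\label{order}
{\rm (1)} If $k\ge3$ is odd, then every partition of $\N$ into $k$ sets satisfies
$$\limsup_{N\to\infty}\frac1{N^2}\sum_{n<N}d(n)^2>0,$$
and some partition into $k$ sets has $d(n)=O(\sqrt{n\log n})$.

{\rm (2)} If $k=2^t$ with $t\ge 1$, then some partition of $\N$ into $k$ sets has $d(n)=O((\log n)^{t+2})$.
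\end{theorem}

For two sets the problem reduces to a linear functional equation, which can be solved. For three or more sets the equations are quadratic. Our main new ingredient is a pointwise estimate which removes the quadratic terms from one Hermitian combination of these equations. We then integrate over a circle and use Parseval's identity, in the manner of Erd\H os and Fuchs \cite{EF}.

\section{Outline of the proof: A system of functional equations}

Put $\sigma=1$ if $r=r^+$, and $\sigma=-1$ if $r=r^-$. Let $f_i(z)=\sum_{a\in A_i}z^a$ for $|z|<1$. We start from the identity used by Dirac \cite{Dirac} and by Lambek and Moser \cite{LM}:
\begin{equation}\label{gf}
f_i(z)^2+\sigma f_i(z^2)=2\sum_{n\ge0}r(n,A_i)z^n .
\end{equation}
So the representation functions eventually coincide exactly when
\begin{equation}\label{pair}
\big(f_i(z)+f_j(z)\big)\big(f_i(z)-f_j(z)\big)+\sigma\big(f_i(z^2)-f_j(z^2)\big)
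\end{equation}
is a polynomial for all $i,j$.

Consider first a partition into two sets. Then $f_1+f_2=1/(1-z)$, and \eqref{pair} is linear in $h=f_1-f_2$. For instance, if $\sigma=-1$, $0\in A_1$ and the polynomial is zero, then
$$h(z)=(1-z)h(z^2)=\prod_{\nu\ge0}(1-z^{2^\nu}),$$
which is the Thue--Morse example. For $k\ge3$ the sums $f_i+f_j$ are unknown, and this argument is not available.

The following informal reasoning indicates what replaces it. Near the unit circle, most of the $L^2$ norm of the $f_i$ comes from points where they are large. At such a point \eqref{gf} suggests that the squares $f_i(z)^2$ are nearly equal, so that the $f_i(z)$ lie near two opposite values. Away from $z=1$ their sum $1/(1-z)$ is small. Hence exactly half of them lie near each value, and the sum
$$\sum_i|g_i(z)|^2g_i(z),\qquad g_i=f_i-\frac{1}{k(1-z)},$$
has a great deal of cancellation. This sum is precisely the nonlinear term that appears when \eqref{gf} is multiplied by $\overline{g_i(z)}$ and summed over $i$.

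After it is discarded, integration determines the correlation of $g_i(z^2)$ with $g_i(z)$, summed over $i$. For $r^+$, the outcome is that $m$ and $2m$ lie in the same class with frequency
$$\frac{2-k}{k^2}.$$
This agrees with \eqref{TM} when $k=2$, and it is negative when $k\ge3$.

Section 3 proves the cancellation estimate. Section 4 carries out the integration, including the necessary treatment of the point $z=1$. The theorems are deduced in Sections 5 and 6.

\section{Complex numbers with nearly equal squares}

On $\mathbb C^k$ we write $\langle x,y\rangle=\sum_i x_i\overline{y_i}$ and $\|x\|^2=\langle x,x\rangle$. The notation $X\ll Y$ means $X=O(Y)$.

\begin{lemma}\label{point}
Let $w_1,\dots,w_k\in\mathbb C$, and put
$$S=\sum_j w_j,\qquad v_i=w_i-\frac Sk,\qquad b_i=w_i^2-\frac1k\sum_j w_j^2 .$$
The following estimates hold with constants depending only on $k$.
\begin{enumerate}
\item $\displaystyle \langle b,v\rangle=\frac{2S}{k}\|v\|^2+O\big(|S|^3+\|b\|^{3/2}\big)$.
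\item If $S\ne0$, then $\|v\|\ll |S|+\|b\|/|S|$.
\item If $k$ is odd, then $\|v\|^2\ll|S|^2+\|b\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sum_i v_i=0$, we have
$$\langle b,v\rangle=\sum_i\Big(v_i+\frac Sk\Big)^2\overline{v_i}=\frac{2S}{k}\|v\|^2+T,\qquad T=\sum_i v_i^2\overline{v_i}.$$
So for (1) we must bound $T$.

We may assume that $M=\max_i|w_i|=|w_1|>0$. Note that $|v_i|\le 2M$. Put $w=w_1$ and $B=2\|b\|$, so that $|w_i^2-w^2|=|b_i-b_1|\le B$. Choose $\varepsilon_i\in\{1,-1\}$ with
$$|w_i-\varepsilon_iw|\le|w_i+\varepsilon_iw|.$$
These two moduli have product at most $B$ and sum at least $2M$. In particular the larger is at least $M$. Writing $\eta_i=w_i-\varepsilon_iw$ and $\eta=\max_i|\eta_i|$, we obtain
\begin{equation}\label{eta}
M\eta\le B,\qquad \eta^2\le B,\qquad S=w\sum_i\varepsilon_i+\sum_i\eta_i .
\end{equation}

\textbf{Case 1:} $\sum_i\varepsilon_i\ne0$. By \eqref{eta}, $M\le|S|+k\sqrt B$. This gives (3), and it gives (1) because $|T|\le 8kM^3$. It also gives (2), because $2\sqrt B\le|S|+B/|S|$.

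\textbf{Case 2:} $\sum_i\varepsilon_i=0$. Then $k$ is even, so (3) does not arise. By \eqref{eta}, $|S|\le k\eta\le kB/M$, which gives (2). Now write
$$v_i=\varepsilon_iw+\xi_i,\qquad \xi_i=\eta_i-\frac Sk .$$
Then $\sum_i\xi_i=0$ and $|\xi_i|\le2\eta$. Expanding,
\begin{align*}
v_i^2\overline{v_i}={}&\varepsilon_i|w|^2w+2|w|^2\xi_i+w^2\overline{\xi_i}\\
&+2\varepsilon_iw|\xi_i|^2+\varepsilon_i\overline w\,\xi_i^2+|\xi_i|^2\xi_i .
\end{align*}
Each of the first three terms sums to zero over $i$. Hence, by \eqref{eta},
$$|T|\le k(12M\eta^2+8\eta^3)\le20kB^{3/2},$$
and (1) follows.
\end{proof}

\section{Integrating the equations over a circle}

Let $A_1,\dots,A_k$ be a $\lambda$-fold cover. Implied constants may depend on the cover. We fix the following notation, where $u(n),e(n),g(z),E(z),b(z)$ are the vectors with the indicated coordinates.
\begin{itemize}
\item $u_i(n)=\mathbf 1_{A_i}(n)-\lambda/k$, and $g(z)=\sum_{n\ge0}u(n)z^n$.
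\item $e_i(n)=2r(n,A_i)-\frac2k\sum_jr(n,A_j)$, and $E(z)=\sum_{n\ge0}e(n)z^n$.
\item $b_i(z)=f_i(z)^2-\frac1k\sum_jf_j(z)^2$.
\item $S(z)=\sum_if_i(z)=\lambda/(1-z)$.
\item $V=\lambda(k-\lambda)/k$.
\end{itemize}
All the series converge for $|z|<1$, since $r(n,A_i)\le n+1$. We have $g_i=f_i-S/k$, so Lemma \ref{point} applies with $w_i=f_i(z)$ and $v=g(z)$. Subtracting from \eqref{gf} its average over $i$ gives
\begin{equation}\label{system}
b(z)=E(z)-\sigma g(z^2).
\end{equation}

Since $\langle u(m),u(n)\rangle=\#\{i\mid m,n\in A_i\}-\lambda^2/k$, we have
\begin{equation}\label{uu}
\|u(n)\|^2=V,\qquad -\frac{\lambda^2}{k}\le\langle u(m),u(n)\rangle\le V .
\end{equation}
The positive coordinates of $u(m)$ sum to $V$, and the negative ones sum to $-V$. The coordinates of $e(n)$ sum to zero and differ from each other by at most $2d(n)$. Therefore
\begin{equation}\label{eu}
\|e(n)\|^2\le4k\,d(n)^2,\qquad|\langle e(n),u(m)\rangle|\le2Vd(n).
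\end{equation}

Let $0<\delta\le1$ and $z=\exp(-\delta+\mathrm i\theta)$ with $|\theta|\le\pi$. Then $|1-z|$ lies between two positive constant multiples of $\delta+|\theta|$. For a function $F$, a measurable set $J\subseteq[-\pi,\pi]$ and a sequence $a(n)$, define
\begin{align*}
I_\delta(F;J)&=\frac{1-\exp(-2\delta)}{2\pi}\int_JF(z)\,d\theta,\\
\M_\delta(a)&=(1-\exp(-2\delta))\sum_{n\ge0}a(n)\exp(-2\delta n).
\end{align*}
We omit $J$ when $J=[-\pi,\pi]$. All limits in $\delta$ are taken as $\delta\to0$. Parseval's identity says that
$$I_\delta\Big(\Big\langle\sum_n x(n)z^n,\sum_n y(n)z^n\Big\rangle\Big)=\M_\delta\big(\langle x,y\rangle\big)$$
for vector sequences $x,y$ of polynomial growth. With \eqref{system}, \eqref{uu} and \eqref{eu}, it gives
\begin{equation}\label{norms}
I_\delta(1)\le2\delta,\qquad I_\delta(\|g\|^2)=V,\qquad I_\delta(\|b\|^2)\ll1+\M_\delta(d^2).
\end{equation}

We use two standard consequences of partial summation for a sequence $a(n)\ge0$. First,
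\begin{equation}\label{abel}
\limsup_{\delta\to0}\M_\delta(a)\le\limsup_{N\to\infty}\frac1N\sum_{n<N}a(n).
\end{equation}
Second, if $\sum_{n<N}a(n)=o(N^2)$, then $\sum_n a(n)x^n=o((1-x)^{-2})$ as $x\to1^-$.

The next two lemmas show that a short arc around $\theta=0$ carries a negligible part of the norm of $g$.

\begin{lemma}\label{arc1}
Assume $\sum_{n<N}d(n)=o(N^2)$. Then, for every fixed $K\ge1$,
$$I_\delta\big(\|g\|^2;\,|\theta|\le K\delta\big)\to0 .$$
\end{lemma}

\begin{proof}
For $0<x<1$ the numbers $f_i(x)$ are nonnegative. Hence, by \eqref{gf},
$$|f_i(x)-f_j(x)|^2\le|f_i(x)^2-f_j(x)^2|\le2\sum_nd(n)x^n+\frac1{1-x^2}.$$
The right side is $o((1-x)^{-2})$. Since $g_i=\frac1k\sum_j(f_i-f_j)$, it follows that $(1-x)g_i(x)\to0$ as $x\to1^-$.

The functions $G_\delta(\tau)=\delta g_i(\exp(-\delta\tau))$ are holomorphic for $\operatorname{Re}\tau>0$, and
$$|G_\delta(\tau)|\le\frac{\delta}{1-\exp(-\delta\operatorname{Re}\tau)}\le1+\frac1{\operatorname{Re}\tau}.$$
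We have just shown that they tend to zero for real $\tau>0$. By Vitali's convergence theorem they tend to zero uniformly on compact subsets of the half-plane. Taking $\tau=1-\mathrm i\theta/\delta$, we get $\|g(z)\|=o(1/\delta)$ uniformly for $|\theta|\le K\delta$. The quantity in the lemma is therefore $o(\delta\cdot K\delta\cdot\delta^{-2})=o(1)$.
\end{proof}

For the rest of this section we assume
\begin{equation}\label{hyp}
\sum_{n<N}d(n)^2=O(N).
\end{equation}
Since $d(n)$ is an integer, $d(n)\le d(n)^2$, and Lemma \ref{arc1} applies. By \eqref{norms} and \eqref{abel},
\begin{equation}\label{bnorm}
I_\delta(\|b\|^2)=O(1).
\end{equation}
Put $J=\{|\theta|\le\delta^{1/4}\}$ and $J'=[-\pi,\pi]\setminus J$.

\begin{lemma}\label{arc2}
Under \eqref{hyp}, we have $I_\delta(\|g\|^2;J)\to0$.
\end{lemma}

\begin{proof}
Fix $K\ge1$. For $K\delta<|\theta|\le\delta^{1/4}$ we have $|S|\ll1/|\theta|$ and $1/|S|\ll\delta^{1/4}$. So Lemma \ref{point}(2) gives
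$$\|g(z)\|^2\ll\theta^{-2}+\delta^{1/2}\|b(z)\|^2 .$$
By \eqref{bnorm}, this range contributes $O(1/K+\delta^{1/2})$, with a constant independent of $K$. By Lemma \ref{arc1}, the range $|\theta|\le K\delta$ contributes $o(1)$. Let $\delta\to0$, and then $K\to\infty$.
\end{proof}

We can now compute the correlations
$$c_j(m)=\langle u(m),u(2m+j)\rangle,\qquad j=0,1 .$$

\begin{proposition}\label{corr}
Under \eqref{hyp}, for $j=0,1$ we have
$$\Big|\M_{2\delta}(c_j)+\sigma(-1)^j\frac{2\lambda V}{k}\Big|\le4V\M_\delta(d^2)+o(1).$$
\end{proposition}

\begin{proof}
We evaluate $X_j=\operatorname{Re}I_\delta\big(z^j\langle b(z),g(z)\rangle\big)$ in two ways.

By the Cauchy--Schwarz inequality, \eqref{bnorm} and Lemma \ref{arc2}, the arc $J$ contributes $o(1)$ to $X_j$. On $J'$ we apply Lemma \ref{point}(1). There $|S|\ll\delta^{-1/4}$, so
$$I_\delta(|S|^3;J')\ll\delta^{1/4}.$$
By H\"older's inequality and \eqref{bnorm},
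$$I_\delta(\|b\|^{3/2})\le I_\delta(1)^{1/4}I_\delta(\|b\|^2)^{3/4}\ll\delta^{1/4}.$$
Thus
$$X_j=\frac2k\,I_\delta\big(\operatorname{Re}(z^jS)\,\|g\|^2;J'\big)+o(1).$$
For $j=0,1$ and $\theta\in J'$,
\begin{equation}\label{real}
\operatorname{Re}\frac{z^j}{1-z}=\frac{(-1)^j}{2}+\frac{1-|z|^2}{2|1-z|^2}=\frac{(-1)^j}{2}+O(\delta^{1/2}).
\end{equation}
Also $I_\delta(\|g\|^2;J')\to V$, by \eqref{norms} and Lemma \ref{arc2}. Hence
\begin{equation}\label{first}
X_j=(-1)^j\frac{\lambda V}{k}+o(1).
\end{equation}

On the other hand, \eqref{system} and Parseval's identity give $X_j=Y_j-\sigma Z_j$, where
\begin{align*}
Y_j&=(1-\exp(-2\delta))\sum_{n\ge0}\langle e(n),u(n+j)\rangle\exp(-2\delta(n+j)),\\
Z_j&=(1-\exp(-2\delta))\sum_{m\ge0}c_j(m)\exp(-2\delta(2m+j)).
\end{align*}
By \eqref{eu}, $|Y_j|\le2V\M_\delta(d)\le2V\M_\delta(d^2)$. Since $c_j$ is bounded,
$$Z_j=\frac{\exp(-2\delta j)}{1+\exp(-2\delta)}\M_{2\delta}(c_j)=\frac12\M_{2\delta}(c_j)+o(1).$$
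Substituting these facts and \eqref{first} into $2Z_j+2\sigma X_j=2\sigma Y_j$ proves the proposition.
\end{proof}

\section{Proof of Theorems \ref{mean} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{mean}]
Let $D$ be the left side of \eqref{bound}. We may assume $D<\infty$, so that \eqref{hyp} holds. By Proposition \ref{corr} and \eqref{abel},
\begin{equation}\label{final}
\limsup_{\delta\to0}\Big|\M_{2\delta}(c_j)+\sigma(-1)^j\frac{2\lambda V}{k}\Big|\le4VD\qquad(j=0,1).
\end{equation}
Now $\M_{2\delta}(c_j)$ is a weighted average of the numbers $c_j(m)$. By \eqref{uu}, it lies between $-\lambda^2/k$ and $V$.

Take the index $j$ with $\sigma(-1)^j=1$, and use the lower bound. Then \eqref{final} gives
$$4D\ge\frac{2\lambda}{k}-\frac{\lambda^2}{kV}=\frac{k-2\lambda}{k}\cdot\frac{\lambda}{k-\lambda}.$$
This is \eqref{bound} for $2\lambda\le k$. Take the other index, and use the upper bound. Then \eqref{final} gives
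$$4D\ge\frac{2\lambda}{k}-1,$$
which is \eqref{bound} for $2\lambda\ge k$.

Finally, suppose that $D=0$. Then $k=2\lambda$ by \eqref{bound}, and every coordinate of $u(n)$ is $\pm\frac12$. So the number
$$a_j(m)=V+\sigma(-1)^jc_j(m)=\frac12\big\|u(2m+j)+\sigma(-1)^ju(m)\big\|^2$$
is either $0$ or at least $\frac12$. By \eqref{final}, $\M_\delta(a_j)\to0$. Since $a_j\ge0$,
$$\frac1N\sum_{m<N}a_j(m)\ll\M_{1/N}(a_j)\to0 .$$
Therefore
$$u(2m)=-\sigma u(m),\qquad u(2m+1)=\sigma u(m)$$
for all $m$ outside a set of density zero. This is the last assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If such a partition existed, then $d(n)=0$ for all large $n$, and the left side of \eqref{bound} would be zero. For $\lambda=1$ and $k\ge3$ the right side is $(k-2)/(4k(k-1))>0$.
\end{proof}

\section{Proof of Theorem \ref{order}}

\begin{proof}[Proof of {\rm (1)}]
Let $k$ be odd, and suppose that $\sum_{n<N}d(n)^2=o(N^2)$. Then Lemma \ref{arc1} applies, and $\M_\delta(d^2)=o(1/\delta)$. By \eqref{norms} and the Cauchy--Schwarz inequality,
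$$I_\delta(\|b\|)\le I_\delta(1)^{1/2}I_\delta(\|b\|^2)^{1/2}=o(1).$$
Fix $K\ge1$. We use Lemma \ref{arc1} for $|\theta|\le K\delta$. For the other $\theta$, Lemma \ref{point}(3) gives $\|g\|^2\ll\theta^{-2}+\|b\|$. Hence
$$V=I_\delta(\|g\|^2)\le\frac CK+o(1),$$
with $C$ independent of $K$. Since $V>0$, this is impossible for large $K$.

For the upper bound, place each integer in one of the $k$ classes, uniformly and independently. For fixed $n\ge2$ the pairs $\{a,n-a\}$ with $0\le a<n/2$ are disjoint. So $r^-(n,A_i)$ is a binomial variable with at most $n$ trials, and its mean does not depend on $i$. By Hoeffding's inequality, it differs from its mean by more than $\sqrt{n\log n}$ with probability at most $2n^{-2}$. By the Borel--Cantelli lemma, almost surely $d(n)=O(\sqrt{n\log n})$ for $r^-$. The same holds for $r^+$, since $0\le r^+-r^-\le1$.
\end{proof}

For part (2) we need the following result of Schmidt \cite{Schmidt}.

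\begin{theorem}[Schmidt]\label{schmidt}
For almost every $\alpha\in\mathbb R^t$ and every $\varepsilon>0$,
$$\#\{1\le a\le N\mid a\alpha \bmod 1\in Q\}=N\operatorname{vol}(Q)+O_{\alpha,\varepsilon}\big((\log N)^{t+1+\varepsilon}\big)$$
for $N\ge 2$, uniformly over all axis-parallel boxes $Q\subseteq[0,1)^t$.
\end{theorem}

\begin{proof}[Proof of {\rm (2)}]
Fix such an $\alpha$. For $\omega\in\{0,1\}^t$ put
$$Q_\omega=\frac\omega2+\Big[0,\frac12\Big)^t\subseteq(\mathbb R/\mathbb Z)^t,\qquad A_\omega=\{a\in\N\mid a\alpha\in Q_\omega\}.$$
The $2^t$ sets $A_\omega$ partition $\N$. The number of ordered pairs in $A_\omega$ with sum $n$ is the number of $a\in[0,n]$ with
$$a\alpha\in Q_\omega\cap(n\alpha-Q_\omega).$$
Since $-\omega/2=\omega/2$ on the torus, this set is the translate of $Q_0\cap(n\alpha-Q_0)$ by $\omega/2$. So its volume does not depend on $\omega$. In each coordinate it is an intersection of two arcs, so it is a disjoint union of $O_t(1)$ boxes. By Theorem \ref{schmidt} with $\varepsilon=1$, the ordered counts for different $\omega$ differ by $O((\log n)^{t+2})$. Both $r^+$ and $r^-$ are within $\frac12$ of half the ordered count, and the result follows.
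\end{proof}

\section{Questions and Remarks}

For even $k\ge4$, Theorem \ref{mean} does not exclude bounded differences. The construction above gives only a power of $\log n$, and only when $k$ is a power of two. We leave two questions open.

\medskip
\textbf{Question 1}: Is $d(n)$ unbounded for every partition of $\N$ into $k\ge3$ sets? By Theorem \ref{order} this is true for odd $k$.

\medskip
\textbf{Question 2}: Let $k$ be even and not a power of two. Is there a partition into $k$ sets with $\sum_{n<N}d(n)^2=o(N^2)$? The first case is $k=6$.

\medskip
Our proof uses that every integer, and not only every large integer, is covered the same number of times. If finitely many integers are omitted, then a polynomial is added to $S(z)$, and its real part is no longer nearly constant as in \eqref{real}. The argument therefore does not decide whether an arbitrary cofinite set can be split into three or more sets with eventually equal representation functions. We have also not treated sums of three or more elements.

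\end{document}
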